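# The Grothendieck group of a mixed quiver Hecke algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Grothendieck group of the mixed quiver Hecke (orientifold KLR) algebras of any loop-free quiver with a contravariant involution, with arbitrary framing. It is a multiplicity-free direct sum of irreducible modules over the Enomoto–Kashiwara algebra. The summands are indexed by an orbit of the Weyl group of the subquiver of fixed vertices. This extends the categorification theorem of Varagnolo and Vasserot to involutions with fixed points. For acyclic quivers, it proves the semisimplicity that Przeździecki predicted for mixed quiver Schur algebras and identifies all the summands.

## 1. Introduction

The KLR algebras of a quiver categorify half of a quantum group [KL, VV1]. If the quiver carries a contravariant involution $\theta$, one can repeat their geometric construction with self-dual representations and isotropic flags. This produces the *mixed quiver Hecke algebras*, and the role of the quantum group passes to an algebra $B_\theta$ introduced by Enomoto and Kashiwara [EK].

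When $\theta$ fixes no vertex, the situation is well understood. Building on Enomoto's work [Eno], Varagnolo and Vasserot [VV2] proved that the Grothendieck group is an irreducible highest weight $B_\theta$-module. A fixed vertex brings an orthogonal or symplectic factor into the gauge group, and irreducibility then fails. Already for $\mathrm O(2)$ acting on a point there are two simple modules with the same character.

Algebras with fixed vertices were studied in [PW, Pr1, Pr2], and related algebras appear in recent work on shifted iYangians [SSX]. Over finite fields, Young [You] showed that the Hall module of self-dual representations is a sum of irreducible $B_\theta$-modules, and he found the summands for quivers of finite type. Przeździecki [Pr1, §1] expected the Grothendieck group of his mixed quiver Schur algebras to be semisimple as well. The purpose of this paper is to compute the Grothendieck group of the mixed quiver Hecke algebras for every loop-free quiver.

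### 1.1. Main results

Let $I$ be the vertex set and $J\subseteq I$ the set of fixed vertices. The duality structure and the framing determine integers $\lambda_i$ for $i\in I$ (see §2.1). For $i\in J$, the integer $\lambda_i$ is even and at least $-2$. The Weyl group $\mathcal W$ of the full subquiver on $J$ acts on $\mathbb ZJ$ by
$$s_i\cdot\beta=\beta+(p_i(\beta)+1)\alpha_i,\qquad p_i(\beta)=\lambda_i/2-(\alpha_i,\beta).\tag{1.1}$$
This is the usual dot action on the weights $\lambda/2-\beta$. Put $\Omega=\mathcal W\cdot0\subseteq\mathbb NJ$.

Let $K=\bigoplus_\gamma K_\gamma$ be the sum of the Grothendieck groups of graded projective modules over the mixed quiver Hecke algebras $\mathcal Z_\gamma$, with scalars extended to $\mathbb Q(q)$. Write $V(\mu)$ for the irreducible $B_\theta$-module of highest weight $\mu$.

**Theorem A.** *There is an isomorphism of graded $B_\theta$-modules*
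$$K\;\cong\;\bigoplus_{\beta\in\Omega}V(\lambda-2\beta),$$
*in which the summand indexed by $\beta$ is generated in degree $2\beta$.*

If $J=\varnothing$, this is the statement of [VV2]. In general, the number of summands can be infinite. The only highest weight vectors occur in degrees supported on the fixed vertices.

The proof rests on a branching rule. For a finite-dimensional module $L$, let $\varepsilon_i(L)$ be the largest $r$ such that the iterated restriction $E_i^rL$ is nonzero.

**Theorem B.** *Let $i\in J$, let $L'$ be a simple graded $\mathcal Z_{\gamma'}$-module with $E_iL'=0$, and put $p=(\lambda_i-(\alpha_i,\gamma'))/2$. Then $p\ge-1$. Up to shift, the number of simple graded modules $L$ with $\varepsilon_i(L)=r$ for which $E_i^rL$ contains a shift of $L'$ is*
$$2\ \text{ if } 0\le p<r,\qquad 1\ \text{ otherwise.}$$
*For each such $L$, the module $E_i^rL$ is a direct sum of shifts of $L'$.*

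### 1.2. Mixed quiver Schur algebras

Let ${}^\theta\mathcal Z$ be the total mixed quiver Schur algebra of [Pr1], which is built from all partial isotropic flags.

**Theorem C.** *If the quiver is acyclic, then $K_0({}^\theta\mathcal Z)\otimes\mathbb Q(q)$ is a semisimple $B_\theta$-module with exactly $3^o$ irreducible summands, where $o$ is the number of fixed vertices of orthogonal type.*

The summands are listed in §6.2. In §6.3 we also count the simple modules when all vertices are fixed and all $\lambda_i\ge0$. The answer is the Weyl–Kac formula with the signs removed.

### 1.3. Method and scope

In §3, a trace argument shows that highest weight vectors are supported on $J$. It uses the Geck–Pfeiffer theorem on conjugacy classes, in the manner familiar from cocenters of Hecke algebras [GP, CH].

In §4 we prove Theorem B. The strategy of studying maximal restrictions comes from [GV, KL]. The new feature at a fixed vertex is a Clifford algebra on an odd number of generators, which causes the doubling.

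Theorem B gives the character of $K$ a Weyl group symmetry. In §5 we show that the same group permutes the characters of the irreducible modules. For this we use Mathieu's twisted localization [Mat], whose quantum version appears in [Ped]. The two symmetries are compared in §6.

We work over $\mathbb C$ and exclude loops. For quivers with oriented cycles we treat complete flags only.

## 2. Preliminaries

### 2.1. Quivers and isotropic flags

Fix a finite quiver without loops, with a contravariant involution $\theta$ and a duality structure as in [Pr1, §5.1]. The duality structure declares each vertex of $J=I^\theta$ orthogonal or symplectic. Let $h_{ij}$ be the number of arrows $i\to j$, and put
$$(\alpha_i,\alpha_j)=2\delta_{ij}-h_{ij}-h_{ji}.$$
We have $h_{ij}=h_{\theta j,\theta i}$. In particular, **$(\alpha_i,\alpha_j)$ is even for $i,j\in J$.** We also fix a framing $(f_i)\in\mathbb N^I$ and a set $J_{\rm odd}$ of orthogonal vertices.

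For a word $\nu=(\nu_1,\dots,\nu_n)\in I^n$, put $\nu_{-k}=\theta\nu_k$ and $|\nu|=\sum_{k=1}^n(\alpha_{\nu_k}+\alpha_{\theta\nu_k})$. We say that $\gamma=|\nu|$ has *height* $n$.

The group $W_n$ of signed permutations acts on words by $(w\nu)_{w(k)}=\nu_k$. It acts on $R=\mathbb C[x_1,\dots,x_n]$ by $w(x_k)=x_{w(k)}$, where $x_{-k}=-x_k$. Its Coxeter generators are $s_k=(k,k+1)$ for $k<n$ and the sign change $s_n$ of $n$. Put $a_k=x_k-x_{k+1}$ for $k<n$, and $a_n=x_n$. The linear forms $x_k$ and $x_k\pm x_l$, with $0<k<l$, are called *positive*.

Let $V$ be an $I$-graded space of dimension $\gamma+\sum_{i\in J_{\rm odd}}\alpha_i$, with the bilinear form prescribed by the duality structure. Let $G$ be its group of graded isometries, with odd orthogonal factors replaced by special orthogonal groups. Let $X$ be the direct sum of the space of self-dual representations on $V$ and $\bigoplus_iV(i)^{\oplus f_i}$.

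A word $\nu$ with $|\nu|=\gamma$ determines, up to conjugacy, a decomposition $V=V^0\oplus\bigoplus_{k=\pm1}^{\pm n}\ell_k$. Here $\ell_k\subseteq V(\nu_k)$ is a line dual to $\ell_{-k}$, and $V^0$ has one line at each vertex of $J_{\rm odd}$. The corresponding maximal torus acts on $\ell_k$ with weight $x_k$. A cocharacter with $x_1>\dots>x_n>0$ defines a Borel subgroup $B_\nu\subseteq G^\circ$ and the subspace $X_\nu\subseteq X$ of nonnegative weights. Put $\widetilde X_\nu=G\times^{B_\nu}X_\nu$.

For $l\ne\pm k$, the form $x_k-x_l$ is a weight of $X$ with multiplicity $h_{\nu_l\nu_k}$, and it is a root of $G$ exactly when $\nu_k=\nu_l$. Every other nonzero weight or root is a multiple of some $x_k$.

For $\nu_k=i$, let $u_i$ and $r_i$ be the numbers of weights and of roots, respectively, that are positive multiples of $x_k$. These numbers depend only on $i$. We have $r_i=1$ if $i\in J$ is symplectic or lies in $J_{\rm odd}$, and $r_i=0$ otherwise. Define
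$$\lambda_i=u_i+u_{\theta i}-2r_i.$$

### 2.2. Mixed quiver Hecke algebras

The *mixed quiver Hecke algebra* is the convolution algebra
$$\mathcal Z_\gamma=\bigoplus_{|\mu|=|\nu|=\gamma}H^G_\bullet(\widetilde X_\mu\times_X\widetilde X_\nu).$$
It acts on $\bigoplus_\nu H_G^\bullet(\widetilde X_\nu)=\bigoplus_\nu Re(\nu)$. Define operators
$$\tau_ke(\nu)=\begin{cases}a_k^{-1}(s_k-1)e(\nu)&\text{if } k<n,\ \nu_k=\nu_{k+1},\ \text{ or } k=n,\ \lambda_{\nu_n}=-2,\\ a_k^{\,h_{\nu_k\nu_{k+1}}}s_ke(\nu)&\text{if } k<n,\ \nu_k\ne\nu_{k+1},\\ a_n^{\,u_{\theta\nu_n}-r_{\nu_n}}s_ne(\nu)&\text{if } k=n,\ \lambda_{\nu_n}\ne-2.\end{cases}$$
For each $w\in W_n$, let $\tau_w$ be the product along a chosen reduced expression. For a word $\mu$, put
$$m_\mu(x_k-x_l)=h_{\mu_l\mu_k}-\delta_{\mu_k\mu_l},\qquad m_\mu(x_k)=u_{\mu_k}-r_{\mu_k}.$$
Let $c_w(\nu)=\prod a^{m_{w\nu}(a)}$, where the product is over the positive forms $a$ for which $w^{-1}(a)$ is not positive.

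The following result is standard; compare [VV2, Sau, Pr1].

**Proposition 2.1.** *The action of $\mathcal Z_\gamma$ is faithful. The elements $\tau_we(\nu)$ form a basis of $\mathcal Z_\gamma$, on the left and on the right, over $R$. Moreover,*
$$\tau_we(\nu)=c_w(\nu)\,w\,e(\nu)+\sum_{v<w}c_{w,v}(\nu)\,v\,e(\nu)\tag{2.1}$$
*for some rational functions $c_{w,v}(\nu)$, where $<$ is the Bruhat order.*

*Proof.* The $G$-orbits on $G/B_\mu\times G/B_\nu$ are indexed by the $w$ with $w\nu=\mu$. Over the orbit $w$, the variety $\widetilde X_\mu\times_X\widetilde X_\nu$ is a vector bundle with fibre $X_\mu\cap wX_\nu$. The classes of the closures of these bundles therefore form an $R$-basis on either side.

By the fixed point formula, the class indexed by $w$ acts by an operator of the form (2.1), up to a nonzero constant. Indeed, its leading coefficient is the Euler class of $X_\mu/(X_\mu\cap wX_\nu)$ divided by that of the Schubert cell. This proves faithfulness.

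For $w=s_k$, the same formula gives $\tau_ke(\nu)$, up to a nonzero constant and an element of $Re(\nu)$. A reduced expression crosses each reflecting hyperplane at most once, so $\tau_we(\nu)$ satisfies (2.1). Comparing leading terms shows that these elements also form a basis. ∎

The *support* of an element of $\mathcal Z_\gamma$ is the set of $w\in W_n$ that occur in it with nonzero coefficient. By (2.1), the elements supported in a lower Bruhat ideal are spanned over $R$ by the corresponding $\tau_we(\nu)$.

Let $\mathcal L$ be the sum of the direct images on $X$ of the constant perverse sheaves on the $\widetilde X_\nu$. We grade $\mathcal Z_\gamma$ by identifying it with $\operatorname{Ext}_G^\bullet(\mathcal L,\mathcal L)$, as in [CG, §8.6]. Then
$$\deg x_k=2,\qquad \deg\tau_ke(\nu)=-(\alpha_{\nu_k},\alpha_{\nu_{k+1}})\ \ (k<n),\qquad\deg\tau_ne(\nu)=\lambda_{\nu_n}.$$
On $e(\nu)\mathcal Z_\gamma e(\nu)$ this is twice the degree in the variables $x_k$.

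The algebra is finite over its central subalgebra $R^{W_n}$, so its simple graded modules are finite-dimensional. By the decomposition theorem, $\mathcal L$ is a sum of shifted simple perverse sheaves. Hence the indecomposable graded projective modules $P_b$ can be normalized so that
$$\dim_q\operatorname{Hom}(P_b,P_{b'})\in\delta_{bb'}+q\,\mathbb N[[q]].\tag{2.2}$$

### 2.3. The Enomoto–Kashiwara algebra

The algebra $B_\theta$ has generators $E_i,F_i$ and commuting invertible generators $T_i=T_{\theta i}$. They satisfy
$$E_iF_j=q^{-(\alpha_i,\alpha_j)}F_jE_i+\delta_{ij}+\delta_{\theta i,j}T_i,\tag{2.3}$$
$$T_iF_jT_i^{-1}=q^{-(\alpha_i,\alpha_j+\alpha_{\theta j})}F_j,\qquad T_iE_jT_i^{-1}=q^{(\alpha_i,\alpha_j+\alpha_{\theta j})}E_j,\tag{2.4}$$
together with the quantum Serre relations among the $E_i$ and among the $F_i$. Our modules are graded, with $F_i$ of degree $\alpha_i+\alpha_{\theta i}$. A vector is *singular* if every $E_i$ kills it.

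For a $\theta$-invariant $\mu\in\mathbb Z^I$, let $M(\mu)$ be the module for the relations (2.3) and (2.4) that is freely generated under the $F_i$ by a singular vector $\phi$ with $T_i\phi=q^{\mu_i}\phi$. Let $\operatorname{rad}M(\mu)$ be its largest proper graded submodule. A vector of positive height lies in the radical exactly when all its images under the $E_i$ do.

The quotient $V(\mu)=M(\mu)/\operatorname{rad}M(\mu)$ is the unique graded module that is generated by such a vector $\phi$ and whose singular vectors are all multiples of $\phi$. We write $\lambda-2\beta$ for the weight $(\lambda_i-2(\alpha_i,\beta))_{i\in I}$.

### 2.4. Induction and restriction

For $1\le k\le n$, consider the subalgebra generated by $R$, the $e(\nu)$ and the $\tau_a$ with $a\neq k$. It is a direct sum of tensor products of a KLR algebra on $k$ strands and an algebra $\mathcal Z_{\gamma'}$ of height $n-k$. We call it *parabolic*.

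Let $e(i)$ be the sum of the $e(\nu)$ with $\nu_1=i$. Define $e(i^r)$ in the same way, using words that begin with $r$ letters $i$. With $\gamma'=\gamma-\alpha_i-\alpha_{\theta i}$, put
$$F_iM=\mathcal Z_\gamma e(i)\otimes_{\mathcal Z_{\gamma'}}M,\qquad E_iM=e(i)M.$$

Let $K_\gamma$ and $K^{\rm fd}_\gamma$ be the Grothendieck groups, over $\mathbb Q(q)$, of finitely generated graded projective modules and of finite-dimensional graded modules. The functors $E_i$ act on $K^{\rm fd}$, and the $F_i$ act on $K$.

If $P$ is finitely generated projective, then $e(i)P$ is finitely generated projective over $\mathbb C[x_1]\otimes\mathcal Z_{\gamma'}$, by Proposition 2.1. We define $E_i[P]=[e(i)P/x_1e(i)P]$. Finally, $T_i$ acts on $K_\gamma$ by $q^{\lambda_i-(\alpha_i,\gamma)}$.

**Proposition 2.2.** *These operators make $K$ a $B_\theta$-module.*

*Proof.* Relations (2.4) are clear, and the Serre relations follow from the corresponding isomorphisms of projective modules over KLR algebras [KL, VV1].

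For (2.3), let $W'$ be the stabilizer of $1$ in $W_n$. Its double cosets are given by the conditions $w(1)=1$, $w(1)\ne\pm1$ and $w(1)=-1$. Their shortest elements are $1$, $s_1$ and the sign change $t_1$ of $1$. (The middle one is absent if $n=1$.) Filtering by support gives a filtration of the bimodule $e(i)\mathcal Z_\gamma e(j)$ with three pieces.

The first piece is nonzero only if $i=j$, and it is then $\mathbb C[x_1]\otimes\mathcal Z_{\gamma'}$.

The second piece is generated by $\tau_1$. This element commutes with the algebra on the last $n-2$ strands, and it interchanges $x_1$ and $x_2$ modulo the first piece. By Proposition 2.1 there are no further relations.

The third piece is nonzero only if $j=\theta i$. It is then free of rank one on $\tau_{t_1}$, which has degree $\lambda_i-(\alpha_i,\gamma')$. The leading term $\sum_\nu c_{t_1}(\nu)t_1e(\nu)$ commutes with $W'$ and with $x_2,\dots,x_n$. So $\tau_{t_1}$ commutes with $\mathcal Z_{\gamma'}$ modulo the first two pieces.

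Now apply the bimodule to a projective module and reduce modulo $x_1$. The three pieces give $\delta_{ij}$, $q^{-(\alpha_i,\alpha_j)}F_jE_i$ and $\delta_{\theta i,j}T_i$. ∎

Let $H_\gamma\subseteq K_\gamma$ and $H_\gamma^{\rm fd}\subseteq K_\gamma^{\rm fd}$ be the spaces of singular vectors. Put $K_\gamma^+=K_\gamma\cap\sum_iF_iK$.

**Lemma 2.3.** *We have $\dim H_\gamma=\dim H_\gamma^{\rm fd}=\dim K_\gamma/K_\gamma^+$.*

*Proof.* Taking graded composition multiplicities defines a map $K_\gamma\to K_\gamma^{\rm fd}$. It commutes with $E_i$ up to the factor $1-q^2$, and it is invertible by (2.2). This gives the first equality. The pairing $\dim_q\operatorname{Hom}(P,M)$ between $K_\gamma$ and $K^{\rm fd}_\gamma$ is perfect, and $\operatorname{Hom}(F_iP,M)=\operatorname{Hom}(P,E_iM)$. So $H^{\rm fd}_\gamma$ is the annihilator of $K_\gamma^+$. ∎

## 3. Singular vectors and traces

We use two facts about a finite Coxeter group from [GP, §§3.1–3.2].

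- Every element can be brought to an element of minimal length in its conjugacy class by steps $w\mapsto sws$, with $s$ simple, that do not increase length.
- If an element has minimal length in its class and fixes a nonzero vector of the reflection representation, then it lies in a proper standard parabolic subgroup.

**Proposition 3.1.** *If $\gamma$ is not supported on $J$, then $H^{\rm fd}_\gamma=0$.*

*Proof.* For a finite-dimensional graded module $M$ and a homogeneous $a\in\mathcal Z_\gamma$, put $\operatorname{tr}(a,M)=\sum_dq^d\operatorname{tr}(a|_{M_d})$ if $\deg a=0$, and $\operatorname{tr}(a,M)=0$ otherwise. Extend this linearly in both arguments.

For homogeneous $a$ and $b$, we have $\operatorname{tr}(ab,y)=q^{\deg a}\operatorname{tr}(ba,y)$. Evaluating on primitive idempotents shows that $y\in K_\gamma^{\rm fd}$ is zero if $\operatorname{tr}(-,y)$ vanishes identically.

Let $y$ be singular. Its restriction to a parabolic subalgebra is killed by every idempotent of the KLR factor, because these idempotents act as iterated $E_i$. The characters of simple KLR modules are linearly independent [KL, Theorem 3.17], [VV1]. Hence this restriction is zero, and $\operatorname{tr}(-,y)$ vanishes on every parabolic subalgebra.

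We prove by induction on $\ell(w)$ that $\operatorname{tr}(f\tau_we(\nu),y)=0$ for all $f\in R$ and all $\nu$. By the inductive hypothesis, we may discard elements supported in length less than $\ell(w)$.

Suppose that $sws\ne w$ and $\ell(sws)\le\ell(w)$. Then $\ell(sw)<\ell(w)$ or $\ell(ws)<\ell(w)$. The two cases are symmetric, so assume that $w=sw'$ with $\ell(w')<\ell(w)$. Modulo discarded elements,
$$f\tau_we(\nu)=\tau_s\,s(f)\,\tau_{w'}e(\nu).$$
Under the trace we may move $\tau_s$ to the right. If $\ell(sws)<\ell(w)$, the result is supported in smaller length. Otherwise it is an $R$-linear combination of elements $\tau_{sws}e(\mu)$, modulo discarded elements. So it suffices to treat $sws$.

We may therefore assume that $w$ has minimal length in its conjugacy class. We may also assume that $w\nu=\nu$, since otherwise the trace is zero.

Some letter $\nu_k$ is not fixed by $\theta$. No power of $w$ can send $k$ to $-k$, so $w$ fixes a nonzero vector. Thus $w$ lies in a proper standard parabolic subgroup, and $f\tau_we(\nu)$ lies in a parabolic subalgebra. Its trace is zero. ∎

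## 4. Branching at a fixed vertex

Fix $i\in J$, and let $L'$ and $p$ be as in Theorem B. The number $p$ is an integer. For $r\geq1$, put
$$\mathcal Z'=\mathcal Z_{\gamma'},\quad\mathcal Z=\mathcal Z_{\gamma'+2r\alpha_i},\quad e=e(i^r),\quad S=\mathbb C[x_1,\dots,x_r],$$
$$N_r=F_i^rL'=\mathcal Ze\otimes_{S\otimes\mathcal Z'}(S\otimes L').$$
Let $n$ be the height of $\gamma'+2r\alpha_i$. Let $W_r$ and $W'$ be the groups of signed permutations of the first $r$ and the last $n-r$ positions. Write $t_k$ for the sign change of $k$. We give $W_r$ its own Coxeter generators $s_1,\dots,s_{r-1},t_r$.

Let $\mathbb K$ be the fraction field of $S$, and put $\mathbb A=\mathbb K\rtimes W_r$.

### 4.1. The endomorphism algebra of $N_r$

Assign degree $-2$ to each of $s_1,\dots,s_{r-1}$ and degree $2p$ to $t_r$. For $w\in W_r$, let $d(w)$ be the total degree of a reduced expression. Counting the hyperplanes crossed shows that $d(w)=\deg\tau_we$. The Poincaré polynomial of type $B_r$ gives
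$$\sum_{w\in W_r}q^{d(w)}=q^{-r(r-1)/2}\,[r]!\,\prod_{k=0}^{r-1}(1+q^{2p-2k}).\tag{4.1}$$

**Lemma 4.1.** *We have $e(i^{r+1})N_r=0$. There is a graded subalgebra $Y_r\subseteq\mathbb A$ such that*
$$eN_r\cong Y_r\otimes L',\qquad\operatorname{End}_{\mathcal Z}(N_r)^{\rm op}\cong Y_r,\qquad\dim_qY_r=\frac{\sum_{w\in W_r}q^{d(w)}}{(1-q^2)^r}.$$
*It contains $S$, the operators $\partial_k=a_k^{-1}(s_k-1)$ for $k<r$, and the copy of $Y_1$ in the variables $x_r,t_r$.*

*Proof.* By Proposition 2.1, $N_r=\bigoplus_w\tau_w(S\otimes L')$. The sum is over the shortest representatives of $W_n/W'$, which are the $w$ with $0<w(r+1)<\dots<w(n)$.

If such a $w$ is not in $W_r$, then $w(r+1)\le r$. Since $e(i)L'=0$, the corresponding summand is killed by $e$. Therefore
$$eN_r=\bigoplus_{w\in W_r}\tau_w(S\otimes L'),\qquad e(i^{r+1})N_r=0.\tag{4.2}$$

The module $eN_r$ is free for the right action of $S$, so it embeds in $\widehat N=eN_r\otimes_S\mathbb K$. The left action of $R$ is triangular with respect to (4.2). On the subquotient indexed by $w$, the element $x_k$ acts by $x_{w^{-1}(k)}$ if $k\le r$, and nilpotently if $k>r$.

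Let $b$ be the product of the forms $x_k-x_l$ with $1\le|k|\le r$, $1\le|l|\le n$ and $l\ne k$. It is invariant under $W_r\times W'$ and acts invertibly on $\widehat N$.

Each $s_ke(\nu)$ lies in $\mathcal Z$ after multiplication by a power of $a_k$. The hyperplanes crossed by a reduced expression of $w\in W_r$ in $W_n$ are all defined by factors of $b$. Hence, for $m$ large, $b^mwe\in e\mathcal Ze$ for all $w\in W_r$.

The operators $b^{-m}(b^mw)$ define an action of $W_r$ on $\widehat N$. This action commutes with $\mathcal Z'$ and with the right action of $\mathbb K$. The subspaces $w(\mathbb K\otimes L')$ have distinct eigenvalues for $(x_1,\dots,x_r)$, so counting dimensions gives
$$\widehat N=\bigoplus_{w\in W_r}w(\mathbb K\otimes L')\cong\mathbb A\otimes L'.$$
Since $L'$ is simple, the $\mathcal Z'$-submodule $eN_r$ equals $Y_r\otimes L'$ for a graded subspace $Y_r\subseteq\mathbb A$. Its graded dimension follows from (4.2).

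By adjunction, $\operatorname{End}(N_r)=\operatorname{Hom}_{\mathcal Z'}(L',eN_r)=Y_r$. Explicitly, $\psi$ corresponds to the element $y_\psi$ with $\psi(1\otimes v)=y_\psi\otimes v$.

The $W'$-invariant polynomials of positive degree act by zero on $L'$. So $b$ acts on $\widehat N$ by a nonzero element $b_0\in S^{W_r}$. The map $\psi$ commutes with left multiplication by $S$ and by each $b_0^mw$. Clearing denominators gives $\psi(y\otimes v)=yy_\psi\otimes v$ for all $y\in Y_r$. Thus $Y_r$ is a subalgebra of $\mathbb A$, opposite to $\operatorname{End}(N_r)$.

Applying elements of $S$ and the $\tau_k$ with $k<r$ to $1\otimes v$ shows that $Y_r$ contains $S$ and the $\partial_k$. Finally, the natural map $N_1\to N_r$ is linear over the algebra on the last $n-r+1$ strands. It carries $Y_1\otimes L'$ to the same expressions in $x_r$ and $t_r$. ∎

**Lemma 4.2.** *We have $p\ge-1$. Up to the automorphism of $\mathbb A$ that sends every $t_k$ to $-t_k$, the algebra $Y_r$ is generated by $S$, $\partial_1,\dots,\partial_{r-1}$ and*
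$$\pi=\begin{cases}x_r^{p}\,t_r&\text{if }p\ge0,\\ x_r^{-1}(t_r-1)&\text{if }p=-1.\end{cases}$$

*Proof.* First take $r=1$, and write $x,t$ for $x_1,t_1$. The algebra $Y_1$ is finite over $\mathbb C[x]$, so $Y_1\cap\mathbb K=\mathbb C[x]$. Its graded dimension is $(1+q^{2p})/(1-q^2)$. Hence $Y_1=\mathbb C[x]\oplus\mathbb C[x]\pi$, where $\pi=x^p(t+c)$ for some $c\in\mathbb C$.

If $p\ge0$, we can take $c=0$. If $p=-1$, then $\pi^2=(c^2-1)x^{-2}$, which forces $c=\pm1$. If $p\le-2$, then $x\pi+\pi x=2cx^{p+1}$ forces $c=0$. But then $\pi^2=\pm x^{2p}$ lies in $Y_1\cap\mathbb K$, a contradiction.

For general $r$, multiply the stated generators along reduced expressions of the elements $w\in W_r$. The products have degrees $d(w)$, and they are linearly independent over $S$ by their leading terms. By the dimension formula in Lemma 4.1, they span $Y_r$. ∎

### 4.2. A Clifford algebra

**Lemma 4.3.** *Up to shift, $Y_r$ has two simple graded modules if $0\le p<r$, and one otherwise.*

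*Proof.* Put $\mathcal O=S^{W_r}$. If $p=-1$, then $Y_r$ is the nil-Hecke algebra of $W_r$. This is a matrix algebra over $\mathcal O$, so it has one simple graded module.

Assume that $p\ge0$. The algebra $Y_r$ acts faithfully on $S$. It contains the nil-Hecke algebra of the symmetric group, which is a matrix algebra over the ring $\Lambda\subseteq S$ of symmetric polynomials. Let $e_0$ be a homogeneous idempotent of this subalgebra that projects $S$ onto $\Lambda$. Then $Y_r$ is a matrix algebra over $Y=e_0Y_re_0$, and $\dim_qY_r=([r]!)^2\dim_qY$. By (4.1),
$$\dim_qY=\prod_{k=0}^{r-1}(1+q^{2p-2k})\Big/\prod_{k=1}^r(1-q^{2k}).$$
If $r\le p$, then $Y$ is nonnegatively graded with degree zero part $\mathbb C$. It has one simple graded module.

Now let $s=r-1-p\ge0$. The algebra $Y$ is free over its central subalgebra $\mathcal O$. It has the same simple graded modules as $\overline Y=Y/\mathcal O_{>0}Y$, and
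$$\dim_q\overline Y=\prod_{k=0}^{r-1}(1+q^{2p-2k})\prod_{k=1}^r(1+q^{2k}).\tag{4.3}$$
The lowest term of (4.3) is $2q^{-s(s+1)}$.

For $k\ge p$, the operator $\partial_1\cdots\partial_{r-1}x_r^kt_r$ preserves $\Lambda$. It defines an element of $Y$, of degree $2(k-r+1)$, which up to sign is
$$D_k=\sum_{a=1}^r\frac{x_a^k}{\prod_{b\ne a}(x_a-x_b)}\,t_a .$$
For $a<b$, the coefficient of $t_at_b$ in $D_kD_l$ is
$$\frac{x_a^kx_b^l-x_b^kx_a^l}{(x_a^2-x_b^2)\prod_{c\ne a,b}(x_a-x_c)(x_b-x_c)}.$$
This is antisymmetric in $k$ and $l$. The coefficient of $1$ is $(-1)^{l+r-1}\sum_ax_a^{k+l}/\prod_{b\ne a}(x_a^2-x_b^2)$. Hence $D_k$ and $D_l$ anticommute if $k+l$ is odd. If $k+l$ is even, then
$$D_kD_l+D_lD_k=\pm2\,h_{(k+l)/2-r+1}(x_1^2,\dots,x_r^2),$$
where $h_m$ is the complete symmetric polynomial, taken to be zero for $m<0$. In $\overline Y$ we obtain
$$D_kD_l+D_lD_k=\pm2\,\delta_{k+l,\,2r-2}.$$

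Thus the $2s+1$ elements $D_p,\dots,D_{2r-2-p}$ satisfy the relations of a nondegenerate Clifford algebra. Those other than $D_{r-1}$ have degrees $\pm2,\dots,\pm2s$. They generate a matrix algebra $C$ of graded dimension $\prod_{j=1}^s(1+q^{2j})(1+q^{-2j})$, whose lowest term is $q^{-s(s+1)}$.

Write $\overline Y=C\otimes C'$, where $C'$ is the centralizer of $C$. Comparing with (4.3), we see that $C'$ is nonnegatively graded, with two-dimensional degree zero part $C'_0$.

The volume element $z$ of the Clifford algebra on all $2s+1$ generators lies in $C'_0$, and $z^2$ is a nonzero scalar. The parity of the number of sign changes defines a $\mathbb Z/2$-grading on $\overline Y$, for which $z$ is odd. So $z$ is not a scalar, and $C_0'\cong\mathbb C\times\mathbb C$. There are exactly two simple graded modules. ∎

### 4.3. Proof of Theorem B

The inequality $p\ge-1$ is in Lemma 4.2. The case $r=0$ is trivial, so let $r\geq 1$.

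By adjunction and Lemma 4.1, the modules $L$ in the theorem are exactly the simple quotients of $N_r$, up to shift.

Consider the category of graded subquotients of finite sums of shifts of $N_r$. For every $M$ in this category, $eM$ is a direct sum of shifts of $L'$, by Lemma 4.1. This proves the last assertion of the theorem. It also shows that the functor
$$\operatorname{Hom}_{\mathcal Z}(N_r,M)=\operatorname{Hom}_{\mathcal Z'}(L',eM)$$
is exact on this category. So $N_r$ is a finitely generated projective object, and its simple quotients correspond to the simple graded $Y_r$-modules. Lemma 4.3 counts them. ∎

## 5. Reflections of characters

In this section we consider only degrees supported on $J$. We write them as $2\beta$ and record dimensions in formal series in $z^\beta$. The group $\mathcal W$ acts on monomials by (1.1). A series $\xi$ is called *$i$-symmetric* if $(1-z^{\alpha_i})\xi$ is fixed by $s_i$.

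**Proposition 5.1.** *The series $\chi=\sum_{\beta\in\mathbb NJ}(\dim K_{2\beta})\,z^\beta$ is $i$-symmetric for every $i\in J$.*

*Proof.* The coefficients of $\chi$ count simple modules. If $L$ is simple with $\varepsilon_i(L)=r$, then $E_i^rL$ has a simple submodule $L'$, and $E_iL'=0$. By Theorem B, $L'$ is determined by $L$ up to shift.

Fix $L'$ in degree $2\beta$, and put $p=p_i(\beta)$. By Theorem B, the modules $L$ lying over $L'$ contribute $z^\beta$ to $(1-z^{\alpha_i})\chi$ if $p=-1$. If $p\ge0$, they contribute $z^\beta+z^{\beta+(p+1)\alpha_i}$. Both expressions are fixed by $s_i$. ∎

For $\beta\in\mathbb ZJ$, place the generator of $V(\lambda-2\beta)$ in degree $2\beta$. Let $\chi_\beta$ be the character of the part of this module in degrees supported on $J$.

Let $U$ be the quantum group over $\mathbb C(q)$ of the subquiver on $J$, with generators $\mathsf e_j,\mathsf f_j,\mathsf k_j^{\pm1}$. The elements
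$$F_j=\mathsf f_j,\qquad T_j=-\mathsf k_j^2,\qquad E_j=-q^2(q-q^{-1})\,\mathsf e_j\mathsf k_j$$
satisfy (2.3) and (2.4) for indices in $J$. Put $\zeta=\sqrt{-1}$. The characterization of $V(\mu)$ in §2.3 gives the following description of $\chi_\beta$.

> $(*)$ Let $L$ be a simple $\mathbb ZJ$-graded highest weight $U$-module. Suppose that its highest vector has degree $\beta$ and $\mathsf k_j$-eigenvalues $\pm\zeta q^{p_j(\beta)}$, for any choice of signs. Then $L$ has character $\chi_\beta$.

**Proposition 5.2.** *For $i\in J$ and $\beta\in\mathbb ZJ$, the reflection $s_i$ sends $(1-z^{\alpha_i})\chi_\beta$ to $(1-z^{\alpha_i})\chi_{s_i\cdot\beta}$.*

*Proof.* Take $L$ as in $(*)$, with all signs positive. Abbreviate $\mathsf e,\mathsf f,\mathsf k$ for $\mathsf e_i,\mathsf f_i,\mathsf k_i$.

The eigenvalues of $\mathsf k$ lie in $\zeta q^{\mathbb Z}$, so none of them lies in $\pm q^{\mathbb Z}$. Over the subalgebra generated by $\mathsf e,\mathsf f,\mathsf k^{\pm1}$, the module $L$ is therefore a direct sum of simple Verma modules. Their generators $v$ form a homogeneous basis of $\ker\mathsf e$, which has character $(1-z^{\alpha_i})\chi_\beta$. Write $p(v)=p_i(\deg v)$.

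By the Serre relations, the powers of $\mathsf f$ form an Ore set in $U$. Let $U_{\mathsf f}$ and $L_{\mathsf f}$ be the localizations. The module $L_{\mathsf f}$ is graded simple over $U_{\mathsf f}$, with basis $\mathsf f^av$ for $a\in\mathbb Z$.

Conjugation by $\mathsf f$ is diagonalizable on $U_{\mathsf f}$, with eigenvalues in $q^{\mathbb Z}$. It suffices to check this on generators. It is clear for $\mathsf f$, for the $\mathsf k_j$, and for $\mathsf e_j$ with $j\ne i$. For $\mathsf f_j$ with $j\neq i$, put $a=-(\alpha_i,\alpha_j)$. The Serre relation then reads
$$\prod_{m=0}^a(\operatorname{Ad}\mathsf f-q^{a-2m})\,\mathsf f_j=0.$$
Finally,
$$\mathsf e=\mathsf f^{-1}\Big(\mathsf C-\frac{q\mathsf k+q^{-1}\mathsf k^{-1}}{(q-q^{-1})^2}\Big),\tag{5.1}$$
where the Casimir element $\mathsf C$ commutes with $\mathsf f$.

Let $\vartheta$ be the automorphism of $U_{\mathsf f}$ that acts by $\zeta^m$ on the $q^m$-eigenspace. It preserves the grading, and it fixes $\mathsf f$, $\mathsf C$ and the $\mathsf e_j$ with $j\ne i$. Since $(\alpha_i,\alpha_j)$ is even, we have $\vartheta(\mathsf k_j)=\pm\mathsf k_j$. In particular, $\vartheta(\mathsf k)=-\mathsf k$. From (5.1) we obtain
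$$\vartheta(\mathsf e)\,\mathsf f^av=\zeta\,\frac{[p(v)+1]+[p(v)+1-2a]}{q-q^{-1}}\;\mathsf f^{a-1}v.\tag{5.2}$$
The coefficient vanishes exactly when $a=p(v)+1$.

Let $U$ act on $L_{\mathsf f}$ through $\vartheta$. By the Serre relations, the vectors on which $\vartheta(\mathsf e)$ acts locally nilpotently form a submodule $\widetilde L$. By (5.2), it has the basis $\mathsf f^av$ with $a\ge p(v)+1$.

This submodule is graded simple. Indeed, a nonzero graded submodule generates $L_{\mathsf f}$ over $U_{\mathsf f}$. It therefore contains $\mathsf f^av$ for each $v$ and all large $a$, and by (5.2) it contains all of $\widetilde L$.

If $v_0$ is the highest vector of $L$, then $\mathsf f^{p(v_0)+1}v_0$ has degree $s_i\cdot\beta$ and is killed by every $\vartheta(\mathsf e_j)$. By $(*)$, the character of $\widetilde L$ is $\chi_{s_i\cdot\beta}$.

Hence $(1-z^{\alpha_i})\chi_{s_i\cdot\beta}$ is the character of the span of the vectors $\mathsf f^{p(v)+1}v$. Their degrees are the elements $s_i\cdot\deg v$, which proves the proposition. ∎

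## 6. The decomposition theorem for $K$

Call $\beta\in\mathbb ZJ$ *dominant* if $p_i(\beta)\ge-1$ for all $i\in J$. The element $0$ is dominant. By [Kac, Proposition 3.12], it is the only dominant element of $\Omega$, and $\Omega\subseteq\mathbb NJ$.

**Lemma 6.1.** *If $\beta\in\mathbb NJ$ is dominant and nonzero, then $H^{\rm fd}_{2\beta}=0$.*

*Proof.* Let $y\in K^{\rm fd}_{2\beta}$ be nonzero. Choose $i\in J$ such that some simple module occurring in $y$ has $\varepsilon_i>0$. Let $r\ge1$ be the largest value of $\varepsilon_i$ on the simple modules occurring in $y$.

If $\varepsilon_i(L)=r$, then $E_i^r[L]$ is a nonzero multiple of a simple class $[L']$. The parameter of $L'$ in Theorem B is
$$p=p_i(\beta)+2r\ge2r-1\ge r.$$
So $L$ is determined by $L'$. No cancellation can occur, and $E_i^ry\ne0$. ∎

### 6.1. Proof of Theorem A

We prove the following statement by induction on the height $n$ of $\gamma$:
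$$H_\gamma\cap K_\gamma^+=0,\qquad\dim H_\gamma=\begin{cases}1&\text{if }\gamma\in2\Omega,\\0&\text{otherwise.}\end{cases}\tag{6.1}$$
By Lemma 2.3, it implies $K_\gamma=H_\gamma\oplus K_\gamma^+$. The case $n=0$ is clear.

Let $n>0$, and let $\Omega_{<n}$ be the set of $\beta\in\Omega$ for which $2\beta$ has height less than $n$. Choosing a generator of each $H_{2\beta}$ defines a homomorphism
$$\Phi\colon M=\bigoplus_{\beta\in\Omega_{<n}}M(\lambda-2\beta)\longrightarrow K.$$
It is surjective in heights less than $n$, and its image in height $n$ is $K^+$. Write $\operatorname{rad}M$ for the sum of the radicals.

Suppose that $\ker\Phi=\operatorname{rad}M$ in heights less than $m$, where $m\le n$. Let $u\in\sum_iF_iM$ have height $m$. Then $\Phi(u)$ is singular exactly when every $E_iu$ lies in $\operatorname{rad}M$, that is, exactly when $u\in\operatorname{rad}M$. For $m<n$, it follows from (6.1) that $\ker\Phi=\operatorname{rad}M$ in height $m$ as well.

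We may therefore apply this observation with $m=n$. It gives
$$(M/\operatorname{rad}M)_\gamma\cong K_\gamma^+/(H_\gamma\cap K_\gamma^+).$$
Together with Lemma 2.3, this yields
$$\dim K_\gamma=\sum_{\beta\in\Omega_{<n}}\dim V(\lambda-2\beta)_\gamma+c_\gamma,\qquad c_\gamma=\dim H_\gamma+\dim(H_\gamma\cap K_\gamma^+).\tag{6.2}$$
It suffices to show that $c_\gamma=1$ for $\gamma\in2\Omega$ and $c_\gamma=0$ otherwise. Indeed, $c_\gamma\le1$ forces $H_\gamma\cap K_\gamma^+=0$. There are three cases.

*Case 1: $\gamma$ is not supported on $J$.* Then $\gamma\notin2\Omega$. By Proposition 3.1 and Lemma 2.3, $c_\gamma=0$.

*Case 2: $\gamma=2\beta$ with $\beta$ dominant.* Then $\beta\notin\Omega$. By Lemmas 6.1 and 2.3, $c_\gamma=0$.

*Case 3: $\gamma=2\beta$ with $p_i(\beta)\le-2$ for some $i\in J$.* Consider the series
$$\xi=\chi-\sum_{\beta'\in\Omega}\chi_{\beta'}.$$
It is $i$-symmetric by Propositions 5.1 and 5.2, since $s_i$ permutes $\Omega$. By induction, $\xi$ has no terms of height less than $n$. So $z^\beta$ has the same coefficient in $\xi$ and in $(1-z^{\alpha_i})\xi$.

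By symmetry, this coefficient equals that of $z^{s_i\cdot\beta}$ in $(1-z^{\alpha_i})\xi$. The latter is zero, because $s_i\cdot\beta$ has smaller height than $\beta$. By (6.2), $c_\gamma$ is $1$ if $\beta\in\Omega$ and $0$ otherwise.

This proves (6.1). The argument also shows that the resulting map $\bigoplus_{\beta\in\Omega}M(\lambda-2\beta)\to K$ is surjective, and that its kernel is the sum of the radicals. ∎

**Corollary 6.2.** *The following are equivalent:*

*a) $K\cong V(\lambda)$;*

*b) for every $\gamma$, the graded characters of the simple $\mathcal Z_\gamma$-modules are linearly independent;*

*c) $\lambda_i=-2$ for all $i\in J$.*

*When these hold, the indecomposable projective modules give a basis of $V(\lambda)$ in which the $E_i$ and $F_i$ have matrix coefficients in $\mathbb N[q,q^{-1}]$.*

*Proof.* Condition b) says that the classes $[\mathcal Z_\gamma e(\nu)]$ span $K$. Their span is the summand $V(\lambda)$. Condition c) says that $\Omega=\{0\}$. The last assertion holds because $E_i$ and $F_i$ send projective modules to projective modules. ∎

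Condition c) means that $\tau_n$ is a Demazure operator at every fixed vertex. This is the convention used for orientifold KLR algebras in [Pr2].

### 6.2. Proof of Theorem C

Assume that the quiver is acyclic, and take the zero framing. A dimension vector $\mathbf c$ in [Pr1] determines the set $J_{\rm odd}$ of orthogonal vertices at which it is odd, and a vector $\gamma$. We claim that the mixed quiver Schur algebra ${}^\theta\mathcal Z_{\mathbf c}$ is graded Morita equivalent to $\mathcal Z_\gamma$.

Both are Ext algebras of sums of direct images of constant sheaves, and complete flags are among the partial flags. So it suffices to show that each sheaf attached to partial flags is, up to shift, a summand of one attached to complete flags.

Choose a function $g\colon I\to\mathbb R$ that increases strictly along arrows. Replacing it by $g-g\circ\theta$, we may assume that $g(\theta i)=-g(i)$.

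Refine a given partial isotropic flag by ordering the lines in each subquotient by decreasing value of $g$. This can be done isotropically, and it gives a complete flag of some type $\nu$. Every representation preserving the partial flag also preserves this refinement. Thus $\widetilde X_\nu$ is a bundle over the variety attached to the partial flag, with smooth projective fibres. The direct image of its constant sheaf contains the constant sheaf as a summand, which proves the claim.

No two fixed vertices are adjacent, since an arrow between them and its image under $\theta$ would form a cycle. Hence $\mathcal W=(\mathbb Z/2)^J$. For $i\in J$, we have $\lambda_i=0$ if $i$ is orthogonal and not in $J_{\rm odd}$, and $\lambda_i=-2$ otherwise.

Write $\lambda(J_{\rm odd})$ to indicate the dependence of $\lambda$ on $J_{\rm odd}$. Transporting the action of $B_\theta$ through the Morita equivalences, Theorem A gives
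$$K_0({}^\theta\mathcal Z)\otimes\mathbb Q(q)\;\cong\;\bigoplus_{(J_{\rm odd},\,A)}V\Big(\lambda(J_{\rm odd})-2\sum_{i\in A}\alpha_i\Big).$$
The sum is over ordered pairs of disjoint sets of orthogonal fixed vertices. There are $3^o$ such pairs. ∎

### 6.3. Counting simple modules

**Corollary 6.3.** *Suppose that $J=I$ and that all $\lambda_i\ge0$. Let $k_\beta$ be the number of simple graded $\mathcal Z_{2\beta}$-modules up to shift. Then*
$$\sum_\beta k_\beta\,z^\beta=\frac{\sum_{w\in\mathcal W}z^{w\cdot0}}{\prod_{\alpha>0}(1-z^\alpha)^{\operatorname{mult}\alpha}},$$
*where the product is over the positive roots of the associated Kac–Moody algebra.*

*Proof.* The weight $\lambda/2+\rho$ is regular dominant, so $\mathcal W$ acts freely on $\Omega$. By Theorem A and $(*)$, it suffices to show that the Verma modules with the highest weights in $(*)$ are simple for $\beta=w\cdot0$.

By the quantum Shapovalov determinant formula [Jos, Theorem 4.1.16], a Verma module is simple unless $\mathsf k_\alpha^2$ acts on its generator by $q^{m(\alpha,\alpha)-2(\rho,\alpha)}$ for some positive root $\alpha$ and some $m\ge1$. In our case, this would require $\alpha$ to have even height and
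$$2(\lambda/2+\rho,\,w^{-1}\alpha)=m(\alpha,\alpha).$$
Real roots have odd height, because all the numbers $(\alpha_i,\alpha_j)$ are even. If $\alpha$ is imaginary, the left side is positive and the right side is not. ∎

**Example 6.4.** Take two orthogonal fixed vertices joined by one arrow in each direction, with no framing and $J_{\rm odd}=\varnothing$. Then $G=\mathrm O(2k)\times\mathrm O(2l)$ acts on $X=\mathbb C^{2k}\otimes\mathbb C^{2l}$. We have $\lambda=0$, and $\mathcal W$ is the infinite dihedral group.

The module $K$ has infinitely many summands. They are generated in the degrees
$$(2k,2l)=\big(m(m+1),\,m(m-1)\big),\qquad m\in\mathbb Z.$$
For $(k,l)=(1,1)$ and $(2,1)$, Corollary 6.3 gives $4$ and $6$ simple modules, respectively. The characters of these modules span spaces of dimension only $2$ and $3$.
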